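# A short proof that peaks are preserved under run-sorting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexandersson and Nabawanda proved that the set of peak values of a permutation has the same distribution as the set of peak values after its runs are sorted, even jointly with three further set-valued statistics. We prove the full statement with one elementary lemma. We interpolate between the two peak statistics one run at a time, and each step of the interpolation is achieved by exchanging two factors of the permutation. The resulting bijection is explicit and involves no choices.

## 1. The theorem

We write a permutation $\pi\in S_n$ as a word $\pi_1\cdots\pi_n$. A *factor* is a subword of consecutive letters, and a *run* is a maximal increasing factor. The first letter of a run is its *bottom* and the last is its *top*. The permutation $\operatorname{runsort}(\pi)$ is obtained by listing the runs of $\pi$ in increasing order of their bottoms. Following [1], put

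$$
\begin{aligned}
\mathrm{PKV}(\pi)&=\{\pi_i : 1<i<n,\ \pi_{i-1}<\pi_i>\pi_{i+1}\} &&\text{(peak values)},\\
\mathrm{SPV}(\pi)&=\mathrm{PKV}(\operatorname{runsort}(\pi)) &&\text{(peak values after sorting)},\\
\mathrm{PKV}^*(\pi)&=\{\pi_i : 1<i<n,\ \pi_{i-1}<\pi_{i+1}<\pi_i\} &&\text{(132-peak values)},\\
\mathrm{DB}(\pi)&=\{\pi_i : i>1,\ \pi_{i-1}>\pi_i\} &&\text{(descent bottoms)},\\
\mathrm{LRMin}(\pi)&=\{\pi_i : \pi_i=\min(\pi_1,\dots,\pi_i)\} &&\text{(left-to-right minima)}.
\end{aligned}
$$

For a set $T$, write $\mathbf x_T=\prod_{t\in T}x_t$.

**Theorem** (Alexandersson–Nabawanda [1]). *For every $n\ge1$ there is a bijection $\Phi:S_n\to S_n$ that preserves $\mathrm{DB}$, $\mathrm{LRMin}$ and $\mathrm{PKV}^*$ and satisfies $\mathrm{SPV}(\Phi(\pi))=\mathrm{PKV}(\pi)$. Hence*

$$
\sum_{\pi\in S_n}\mathbf x_{\mathrm{DB}(\pi)}\,\mathbf y_{\mathrm{LRMin}(\pi)}\,\mathbf z_{\mathrm{PKV}^*(\pi)}\,\mathbf w_{\mathrm{PKV}(\pi)}
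=
\sum_{\pi\in S_n}\mathbf x_{\mathrm{DB}(\pi)}\,\mathbf y_{\mathrm{LRMin}(\pi)}\,\mathbf z_{\mathrm{PKV}^*(\pi)}\,\mathbf w_{\mathrm{SPV}(\pi)}.
$$

*In particular, $\mathrm{PKV}$ and $\mathrm{SPV}$ are equidistributed on $S_n$.*

**Previous work.** The only proof we know of is the original one [1, §§4.1–4.3 of the arXiv version]; see also the extended abstract [2]. It is an induction in which the letter $n$ is inserted into a permutation in $S_{n-1}$, with five cases. An insertion can split a run and so disturb the sorted order. Repairing this takes two notions of admissibility, two correcting maps (Swap and Flip), and a classification of five exceptional families. The argument for the three preserved statistics is given as a sketch. The bijection is recursive and, as its authors point out, not canonical.

Later work on run-sorting includes the limit shape found by Alon, Defant and Kravitz [3] and an equidistribution of different statistics due to Coopman and Rubey [4].

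**What is new.** We give a new proof, which keeps $n$ and the set of bottoms fixed throughout. For permutations with $r$ runs we define statistics

$$\mathrm{PKV}=P_1,\ P_2,\ \dots,\ P_r=\mathrm{SPV},$$

and we carry $P_m$ to $P_{m+1}$ by an involution that either does nothing or exchanges two factors. Thus $\Phi$ is an explicit product of $r-1$ involutions. All four statistics are checked in full, and no outside result is used.

Two ingredients have precedents. The maps Swap and Flip of [1] also cut runs at a threshold and exchange their tails. The factors $F_m$ below come from the factorization of a permutation around a letter used by Foata and Strehl [5]. The new idea is the sequence $P_1,\dots,P_r$.

## 2. Interpolating between the two statistics

Number the runs of $\pi$ as $R_1,\dots,R_r$ so that their bottoms satisfy $1=b_1<\dots<b_r$, and let $t_i$ be the top of $R_i$. The peak values of $\pi$ are the tops of the runs that have at least two letters and do not end $\pi$:

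$$\mathrm{PKV}(\pi)=\{t_i : t_i>b_i,\ t_i\ne\pi_n\}.\tag{1}$$

In $\operatorname{runsort}(\pi)=R_1\cdots R_r$, the descents are the junctions with $t_i>b_{i+1}$. At such a junction $t_i>b_i$, so $R_i$ has at least two letters and $t_i$ is a peak value. Therefore

$$\mathrm{SPV}(\pi)=\{t_i : i<r,\ t_i>b_{i+1}\}.\tag{2}$$

For $1\le m\le r$, let $F_m=F_m(\pi)$ be the longest factor of $\pi$ that starts at $b_m$ and has no letter smaller than $b_m$. The letter following $F_m$, if there is one, is smaller than every letter of $F_m$. So $F_m$ consists of whole runs: first $R_m$, then possibly some runs $R_i$ with $i>m$. Define

$$
P_m(\pi)=\{t_i : i<m,\ t_i>b_{i+1}\}\ \cup\ \{t_i : i\ge m,\ t_i>b_i,\ t_i\text{ is not the last letter of }F_m\}.
$$

Since $F_1$ extends to the end of $\pi$ and $F_r=R_r$, equations (1) and (2) give

$$P_1(\pi)=\mathrm{PKV}(\pi),\qquad P_r(\pi)=\mathrm{SPV}(\pi).\tag{3}$$

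## 3. The exchange

Fix a set $B=\{b_1<\dots<b_r\}$, and let $S_B$ be the set of permutations in $S_n$ whose set of bottoms is $B$.

**Lemma.** *For $1\le m<r$ there is an involution $\varphi_m$ of $S_B$ that preserves $\mathrm{LRMin}$ and $\mathrm{PKV}^*$ and satisfies $P_{m+1}(\varphi_m(\pi))=P_m(\pi)$.*

*Proof.* Let $\pi\in S_B$ and $b=b_{m+1}$. Every run of $F_m$ after the first has all its letters $\ge b$. So we can write, uniquely,

$$F_m=XU,\qquad F_{m+1}=bV,$$

where $X$ is a nonempty increasing word with letters $<b$, and $U,V$ are possibly empty words with letters $\ge b$.

**Case 1: $b$ occurs in $U$.** Put $\varphi_m(\pi)=\pi$. Here $F_{m+1}$ is a suffix of $F_m$, so they have the same last letter, and $P_m(\pi)$ and $P_{m+1}(\pi)$ can differ only in $t_m$. The run $R_m$ is followed within $F_m$ by another run, whose bottom is at least $b$. Hence $t_m>b>b_m$, and $t_m$ is not the last letter of $F_m$. So $t_m$ lies in both sets.

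**Case 2: $b$ does not occur in $U$.** Neither of $F_m,F_{m+1}$ contains the first letter of the other, so they are disjoint. Define $\pi'=\varphi_m(\pi)$ by exchanging $U$ and $V$:

$$
\pi=\cdots\boxed{XU}\cdots\boxed{bV}\cdots
\quad\longmapsto\quad
\pi'=\cdots\boxed{XV}\cdots\boxed{bU}\cdots .
$$

The two boxes may occur in either order. All letters of $U$ and $V$ exceed $b$.

*The map is an involution of $S_B$.* Each box keeps its first letter, which remains its least letter. It also keeps the letter that follows it, if any, which is smaller still. So each box ends a run in $\pi'$, as it does in $\pi$. Letters outside the boxes keep their right neighbours.

Let $U_0$ and $V_0$ be the first runs of $U$ and $V$, where the first run of an empty word is empty. By the previous paragraph, the only change to the set of runs is

$$R_m:\ XU_0\mapsto XV_0,\qquad R_{m+1}:\ bV_0\mapsto bU_0 .$$

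Thus $\pi'\in S_B$, with $F_m(\pi')=XV$ and $F_{m+1}(\pi')=bU$. As $b$ does not occur in $V$, the permutation $\pi'$ is again in Case 2, and $\varphi_m(\pi')=\pi$.

*We have $P_m(\pi)=P_{m+1}(\pi')$.* A run $R_i$ with $i\ne m,m+1$ is unchanged, and it ends $F_m(\pi)=XU$ if and only if it ends $F_{m+1}(\pi')=bU$. So its top lies in both sets or in neither. The remaining runs match as follows.

- The run $XU_0$ contributes to $P_m(\pi)$ exactly when $U\ne U_0$. The same holds for the run $bU_0$ and $P_{m+1}(\pi')$. Both then contribute the last letter of $U_0$.
- The run $bV_0$ contributes to $P_m(\pi)$ exactly when its top exceeds $b$, that is, when $V_0$ is nonempty. The same holds for the run $XV_0$ and $P_{m+1}(\pi')$. Both then contribute the last letter of $V_0$.

*$\mathrm{LRMin}$ is preserved.* No letter of $U$ or $V$ is a left-to-right minimum of $\pi$ or of $\pi'$. Deleting these letters therefore does not change $\mathrm{LRMin}$, and it turns $\pi$ and $\pi'$ into the same word.

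*$\mathrm{PKV}^*$ is preserved.* Let $xyz$ be a factor of $\pi$ with $x<z<y$. Since $\varphi_m$ is an involution, it suffices to show that $y\in\mathrm{PKV}^*(\pi')$.

The letters $x$ and $y$ lie in one run. If this run is outside the boxes, then $xyz$ is also a factor of $\pi'$. If it is inside a box, then $z$ is in the same box, because $z>x$. The descent $yz$ then lies within $U$ or within $V$. So either $xyz$ moves as a whole, or $y$ is the first letter of $U$ or $V$ and its new left neighbour is at most $b$, which is less than $z$. In each case $y\in\mathrm{PKV}^*(\pi')$. ∎

*Proof of the Theorem.* The nonempty sets $S_B$ partition $S_n$. On $S_B$, with $r=|B|$, put

$$\Phi=\varphi_{r-1}\circ\cdots\circ\varphi_2\circ\varphi_1,$$

which is the identity if $r=1$. By the Lemma, $\Phi$ is a bijection of $S_B$ that preserves $\mathrm{LRMin}$ and $\mathrm{PKV}^*$. It also preserves $\mathrm{DB}$, because $\mathrm{DB}(\pi)=B\setminus\{\pi_1\}$ and $\pi_1=\max\mathrm{LRMin}(\pi)$. Finally, the Lemma and (3) give

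$$\mathrm{SPV}(\Phi(\pi))=P_r(\Phi(\pi))=P_1(\pi)=\mathrm{PKV}(\pi).\qquad∎$$

The inverse of $\Phi$ applies the same involutions in the opposite order.

## 4. An example and a consequence

Let $\pi=37\;45\;129\;68$, where spaces separate the runs. Its bottoms are $1,3,4,6$. We have $\mathrm{PKV}(\pi)=\{5,7,9\}$, while $\mathrm{SPV}(\pi)=\{7,9\}$.

| $m$ | before $\varphi_m$ | $X$ | $U$ | $b$ | $V$ | case | after $\varphi_m$ |
|---|---|---|---|---|---|---|---|
| 1 | 37 45 129 68 | 12 | 968 | 3 | 745 | 2 | 39 68 127 45 |
| 2 | 39 68 127 45 | 3 | 968 | 4 | 5 | 2 | 35 127 49 68 |
| 3 | 35 127 49 68 | 4 | 968 | 6 | 8 | 1 | 35 127 49 68 |

So $\Phi(\pi)=35\;127\;49\;68$. Sorting its runs gives $127\;35\;49\;68$, whose peak values are $5,7,9$. Both $\pi$ and $\Phi(\pi)$ have $\mathrm{DB}=\{1,4,6\}$, $\mathrm{LRMin}=\{1,3\}$ and $\mathrm{PKV}^*=\{7,9\}$.

The expectation computed in [1] follows at once.

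**Corollary** ([1]). *If $n\ge2$ and $\pi\in S_n$ is uniformly random, the expected number of descents of $\operatorname{runsort}(\pi)$ is $(n-2)/3$.*

*Proof.* By the argument for (2), the number of descents of $\operatorname{runsort}(\pi)$ is $|\mathrm{SPV}(\pi)|$. By the Theorem, this has the same distribution as $|\mathrm{PKV}(\pi)|$. Each of the $n-2$ interior positions of $\pi$ is a peak with probability $1/3$. ∎
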